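# The positive inertia of a graph is not polynomially bounded by its negative inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(k)$ be the largest number of positive adjacency eigenvalues of a graph with at most $k$ negative eigenvalues. Elphick, Kumar, Pragada and Spier proved $P(k)=\Omega(k^{7/3})$ and announced $P(k)=\Omega(k^{8/3})$. We prove that
$$k^{\Omega(\log^* k)}\le P(k)\le \exp\big(O(\sqrt k\,\log^2 k)\big).$$
In particular, $P$ has no polynomial upper bound. This answers a question of Akbari, Elphick, Kumar, Pragada and Tang.

## 1. Introduction

The *inertia* of a graph $G$ is the triple $(n^+(G),n^0(G),n^-(G))$ counting the positive, zero and negative eigenvalues of its adjacency matrix. Put
$$P(k)=\max\{n^+(G): n^-(G)\le k\}.$$
Torgašev [8, 9] showed that $P(k)$ is finite and asked how fast it grows. The largest order of a graph with at most $k$ non-positive eigenvalues is $P(k)+k$ [4, Section 2]. Mohar asked whether this is $O(k^2)$.

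**Previous results.** A construction of Charles, Farber, Johnson and Kennedy-Shaffer [2], rediscovered by Chen and Li [3], gives $P(k)\ge\binom{k+1}{2}+1$ for $k\ge4$. Elphick, Kumar, Pragada and Spier [4] answered Mohar's question by constructing non-singular graphs with $n^+=\Theta((n^-)^{s})$ for every $s\in[1,7/3]$. They also announced the exponent $8/3$, which is the best previous lower bound that we know of.

In the other direction, [1] records the bound $P(k)\le R(k+2,2^k)-k-1$ of Akbari, Cameron and Khosrovshahi, where $R$ is the Ramsey number. We know of no earlier subexponential bound. Whether $P$ is bounded by a polynomial was asked in [1], and it is the closing problem of [4].

**New results.** Let $\log^*k$ be the number of times $\log_2$ must be applied to $k$ to obtain a number at most $1$.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every sufficiently large $k$ and every integer $N$ with*
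$$k\le N\le k^{c\log^* k},$$
*there is a graph with inertia $(N,0,k)$.*

Thus for **every** real $s\ge1$ and all large $k$, there is a non-singular graph with $n^-=k$ and $n^+=\lfloor k^s\rfloor$. No polynomial bounds $n^+$ in terms of $n^-$, and no polynomial bounds the order of a graph in terms of its number of non-positive eigenvalues.

We also improve the upper bound.

**Theorem 2.** *Let $k\ge2$. Every $n$-vertex graph with at most $k$ negative eigenvalues has an independent set of size at least $n\exp(-O(\sqrt k\log^2k))$. Consequently $P(k)\le\exp(O(\sqrt k\log^2k))$.*

**Method.** From [4] we take the idea of using functions on the Boolean cube whose high-degree coefficients are non-negative. In Section 2 we drop the requirement of [4] that the function be $\{0,1\}$-valued, and instead construct many such functions with disjoint supports. In Section 3 we use the disjointness, together with the classical line spread of a plane over a finite field, to recover $\{0,1\}$-valued functions. These define Cayley graphs on $\mathbb F_2^n$. Section 4 proves Theorem 2. It uses Rothvoss's hyperplane-rounding proof [7] of Lovett's theorem [5], and a halving argument modelled on that of Nisan and Wigderson [6].

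We use eigenvalue interlacing and the following standard fact (see [4, Section 2]).

**Fact.** *Every graph has a non-singular induced subgraph with the same $n^+$ and the same $n^-$.*

Indeed, a symmetric matrix has a non-singular principal submatrix of the same rank, and interlacing does the rest. All implied constants below are absolute.

## 2. Polynomials with disjoint supports

Every real function on a cube $\{0,1\}^Z$ has a unique expansion in the monomials $x^A=\prod_{i\in A}x_i$, $A\subseteq Z$. Coefficients always refer to this expansion. A monomial is *negative in $F$* if its coefficient in $F$ is negative. Since $x^Ax^B=x^{A\cup B}$, the functions with non-negative coefficients are closed under sums and products. We write $\mathbf 1$ for the all-ones point.

**Proposition 3.** *For all integers $K,C\ge2$ there are a positive integer $q\le\exp((KC)^{O(1)})$ and functions $f_1,\dots,f_K$ on $\{0,1\}^q$, with integer coefficients, such that for every $\alpha$:*

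* *(a) $f_\alpha(\mathbf 1)=0$, and $f_\alpha f_\beta=0$ for all $\beta\ne\alpha$;*
* *(b) every monomial that is negative in $f_\alpha-x_1\cdots x_q$ has at most $q/C$ variables;*
* *(c) the absolute values of the coefficients of $f_\alpha$ sum to at most $(2^q+1)!$.*

Fix $K$ and $C$ for the rest of this section. The indices $\alpha,\beta$ range over $\{1,\dots,K\}$. Put
$$r=8C,\quad \kappa=\binom r2,\quad \omega=16CK\kappa,\quad \lambda=48CK,\quad T=\lambda\omega,\quad M=(T+K)!.$$

During the proof, variables carry positive weights. The weight of a monomial is the sum of the weights of its variables. We let $\deg F$ be the largest weight of a monomial occurring in $F$, so that $\deg(FG)\le\deg F+\deg G$.

A *system* is a tuple $(g_1,\dots,g_K)$ of real functions on a cube such that
$$g_\alpha(\mathbf 1)=-1,\qquad g_\alpha(x)g_\beta(x)=0\quad(\alpha\ne\beta,\ x\ne\mathbf 1).$$
It has *negative degree at most $s$* if every monomial that is negative in some $g_\alpha$ has weight at most $s$. We shall add variables to a system so that the total weight grows much faster than the negative degree.

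### 2.1 A divided difference

**Lemma 4.** *Let a set $Z_0$ of variables be partitioned into $r$ possibly empty parts, each of size at most an integer $J$. Let $n_i$ be the sum of the variables in part $i$. Put $d=J+rM+\omega$, and let $\Sigma\subset\mathbb R$ be finite. Then there is an expression*
$$X(\sigma)=\sum_{A\subseteq Z_0,\ |A|\le d}X_A(\sigma)\,x^A,$$
*where each $X_A$ is a real polynomial in $\sigma$ of degree at most $d-|A|$, such that:*

* *(i) for each $\sigma\in\{1,\dots,M\}$, the function $X(\sigma)\prod_{i<j}\big(n_j-n_i+(j-i)\sigma\big)$ vanishes on $\{0,1\}^{Z_0}$;*
* *(ii) $X_A(\sigma)>0$ whenever $\sigma\in\Sigma$ and $d-\omega<|A|\le d$.*

*Proof.* The divided difference of a univariate polynomial $p$ at distinct nodes is
$$p[b_1,\dots,b_r]=\sum_{i=1}^r\frac{p(b_i)}{\prod_{j\ne i}(b_i-b_j)}.$$
For $p(z)=z^m$ it equals the complete homogeneous symmetric polynomial $h_{m-r+1}(b_1,\dots,b_r)$, read as $0$ if $m<r-1$. So $p[b_1,\dots,b_r]$ is a polynomial in the nodes, and this defines it for repeated nodes too.

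For a large real number $L$, set
$$p_0(z)=\prod_{j=1}^{d-\omega+r-1}(z-j),\qquad p(z)=(z+L)^\omega p_0(z),$$
$$X(\sigma)=p[n_1+\sigma,\ n_2+2\sigma,\ \dots,\ n_r+r\sigma].$$
Since $p$ has degree $d+r-1$, the polynomial $X$ has total degree $d$ in $(n_1,\dots,n_r,\sigma)$. Its expansion on the cube therefore has the stated form.

For (i), note that all the nodes $n_i+i\sigma$ lie in $\{1,\dots,J+rM\}$, so they are roots of $p$. If they are distinct, then $X(\sigma)=0$. Otherwise the product in (i) is zero.

For (ii), fix $\sigma\in\Sigma$ and a set $A$ with $|A|=d-j$, where $0\le j<\omega$. Let $A$ have $a_l$ elements in part $l$. Expand
$$p(z)=\sum_{i=0}^{\omega}\binom\omega i L^i z^{\omega-i}p_0(z).$$
The divided difference of $z^{\omega-i}p_0(z)$ has degree $d-i$ in $n_1,\dots,n_r$, with top homogeneous part $h_{d-i}(n_1,\dots,n_r)$. Its coefficient of $x^A$ is therefore $0$ if $i>j$, and $\prod_l a_l!$ if $i=j$. Hence
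$$X_A(\sigma)=\binom\omega j\Big(\prod_l a_l!\Big)L^j+\text{lower powers of }L.$$
There are finitely many pairs $(A,\sigma)$, so (ii) holds for large $L$. ∎

### 2.2 Adding variables

**Lemma 5.** *Suppose there is a system of negative degree at most $s$ on a variable set $Z$. Let $Z_0\subseteq Z$ consist of at most $rJ$ variables, each of weight $1$, and let $Z\setminus Z_0$ have total weight $u$. Put $d=J+rM+\omega$, and assume that*
$$d+u+\omega\le s.$$
*Add $T$ new variables of weight $1/\lambda$ each, and so of total weight $\omega$. Then on the enlarged set there is a system of negative degree at most $s+\omega/(8C)$.*

*Proof.* Let $(g_\alpha)$ be the given system, and let $w_1,\dots,w_T$ be the new variables. Put
$$t=\sum_{i=1}^T(1-w_i)\in\{0,\dots,T\},\qquad y=w_1\cdots w_T.$$
Thus $y=1$ if $t=0$, and $y=0$ otherwise.

**Auxiliary functions.** Define
$$D_\alpha(t)=\prod_{\beta\ne\alpha}(t+\beta),\qquad \sigma_\alpha(t)=\frac{M}{D_\alpha(t)}.$$
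For $t\in\{0,\dots,T\}$, the number $D_\alpha(t)$ is a product of distinct integers from $\{1,\dots,T+K\}$. Hence $\sigma_\alpha(t)\in\{1,\dots,M\}$. Regarding $t$ as a formal variable, we also have $D_\alpha(-\alpha)\ne0$.

Partition $Z_0$ into $r$ parts of size at most $J$, and take $X$ from Lemma 4 with $\Sigma=\{\sigma_\alpha(-\alpha):1\le\alpha\le K\}$. Put
$$G_\beta(t)=\prod_{i<j}\big(D_\beta(t)(n_j-n_i)+(j-i)M\big).$$
By Lemma 4(i),
$$X(\sigma_\alpha(t))\,G_\alpha(t)=0\quad\text{on the enlarged cube}.\tag{1}$$
If $\beta\ne\alpha$ then $D_\beta(-\alpha)=0$, so
$$G_\beta(-\alpha)=\prod_{i<j}\big((j-i)M\big)\quad\text{is a positive constant}.\tag{2}$$

Call a negative monomial $m$ of $g_\alpha$ *heavy* if it contains at least $d$ variables from $Z_0$. For each heavy $m$, delete exactly $d$ such variables and call the result $m'$. Let $\Psi_\alpha$ be the sum of these monomials $m'$. It has non-negative coefficients, and $\deg\Psi_\alpha\le s-d$.

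**The new system.** Set
$$B_\alpha=-\frac{t}{t+\alpha}\,\Psi_\alpha\,D_\alpha(t)^{2\omega}\,X(\sigma_\alpha(t))\prod_{\beta\ne\alpha}G_\beta(t),\qquad g'_\alpha=y\,g_\alpha+\Lambda B_\alpha,$$
where $\Lambda>0$ will be chosen large.

Where $t=0$, we have $g'_\alpha=g_\alpha$. Where $t>0$, we have $g'_\alpha=\Lambda B_\alpha$. For $\alpha\ne\beta$, the product $B_\alpha B_\beta$ contains the left side of (1) as a factor, so it vanishes. Hence $(g'_\alpha)$ is a system.

**Decomposing $B_\alpha$.** Fix $\alpha$. Write $X=X^{\rm hi}+X^{\rm lo}$, where $X^{\rm hi}$ consists of the terms with $|A|>d-\omega$. Split $B_\alpha=B^{\rm hi}+B^{\rm lo}$ accordingly.

For each fixed $t$, the function $X^{\rm lo}(\sigma_\alpha(t))\prod_{\beta\ne\alpha}G_\beta(t)$ has degree at most $d-\omega+K\kappa$ in the variables of $Z_0$. Any function of the new variables has degree at most $\omega$. Therefore
$$\deg B^{\rm lo}\le(s-d)+(d-\omega+K\kappa)+\omega=s+\frac{\omega}{16C}.\tag{3}$$

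The coefficients of $X^{\rm hi}$ have degree less than $\omega$ in $\sigma$. Hence
$$H(t)=D_\alpha(t)^{2\omega}\,X^{\rm hi}(\sigma_\alpha(t))\prod_{\beta\ne\alpha}G_\beta(t)$$
is a polynomial in the formal variable $t$. Its degree in $t$ is at most $2K\omega+K^2\kappa\le3K\omega$. The coefficient of each power of $t$ is a function on $\{0,1\}^{Z_0}$ of degree at most $d+K\kappa$. Division with remainder gives
$$-\frac{tH(t)}{t+\alpha}=\frac{\alpha H(-\alpha)}{t+\alpha}+Q(t),$$
where the polynomial $Q$ obeys the same two degree bounds as $H$. As a function on the cube, $t$ has degree $1/\lambda$. Thus
$$\deg\big(\Psi_\alpha Q(t)\big)\le(s-d)+(d+K\kappa)+\frac{3K\omega}{\lambda}=s+\frac{\omega}{8C}.\tag{4}$$
We now have
$$B_\alpha=Y_\alpha+\Psi_\alpha Q(t)+B^{\rm lo},\qquad\text{where}\quad Y_\alpha=\frac{\alpha\,\Psi_\alpha H(-\alpha)}{t+\alpha}.$$

**Positivity of $Y_\alpha$.** By (2), $H(-\alpha)$ is a positive constant times $X^{\rm hi}(\sigma_\alpha(-\alpha))$. By Lemma 4(ii), its coefficients are non-negative, and the coefficient of $x^A$ is positive for every $d$-element set $A\subseteq Z_0$. Also,
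$$\frac1{t+\alpha}=\int_0^1v^{\alpha-1}\prod_{i=1}^T\big(v+(1-v)w_i\big)\,dv,$$
so every monomial in the new variables has a positive coefficient in $1/(t+\alpha)$. It follows that $Y_\alpha$ has non-negative coefficients, and that its coefficient of $ym$ is positive for every heavy $m$.

Choose $\Lambda$ so large that, for every $\alpha$, no such $ym$ is negative in $yg_\alpha+\Lambda Y_\alpha$. Every remaining negative monomial of $yg_\alpha+\Lambda Y_\alpha$ has the form $ym$ with $m$ not heavy. Its weight is at most $\omega+d+u\le s$. Together with (3) and (4), this proves the lemma. ∎

**Lemma 6.** *Let $s_0=8(rM+\omega+1)$. Suppose there is a system of negative degree at most $s$ on $q$ variables of weight $1$, where $s\ge s_0$ and $q\le Cs$. Put $s'=\lambda\left(1+\frac1{8C}\right)s$. Then there is a system of negative degree at most $s'$ on $q'$ variables of weight $1$, where*
$$\frac qs+\frac14\le\frac{q'}{s'}\le C+1.$$

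*Proof.* Let $Z_0$ be the given set of variables, and let $J=\lceil q/r\rceil\le s/8+1$. Then $d=J+rM+\omega\le s/4$. Put $\ell=\lceil s/(2\omega)\rceil$, so that $s/2\le\ell\omega\le5s/8$.

Apply Lemma 5 a total of $\ell$ times, always with the same $Z_0$. Each application is allowed, because $d+u+\omega\le d+\ell\omega\le s$ and the current degree bound is at least $s$. The resulting system has total weight $q+\ell\omega$. Its negative degree is at most
$$s+\frac{\ell\omega}{8C}\le\Big(1+\frac1{8C}\Big)s.$$

Now replace each variable of $Z_0$ by a product of $\lambda$ fresh variables of weight $1/\lambda$. Only the all-ones point is mapped to the all-ones point, so we still have a system. Distinct monomials become distinct monomials, and their weights are unchanged.

Finally, multiply all weights by $\lambda$. We obtain $q'=\lambda(q+\ell\omega)$ variables of weight $1$, and negative degree at most $s'$. Since $q/s\le C$,
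$$C+1\ge\frac{q'}{s'}\ge\frac{q/s+1/2}{1+1/(8C)}\ge\frac qs+\frac14.\qquad∎$$

### 2.3 Proof of Proposition 3

Start with no variables, with $g_\alpha=-1$ for all $\alpha$, and with $s=s_0$. Apply Lemma 6 until $q>Cs$. This takes at most $4C+1$ applications, so
$$q\le(C+1)(2\lambda)^{4C+1}s_0\le\exp\big((KC)^{O(1)}\big).$$
The functions $f_\alpha=x_1\cdots x_q+g_\alpha$ satisfy (a) and (b).

It remains to make the coefficients bounded integers. Fix $\alpha$, and consider these constraints on $2^q$ unknown coefficients $c_A$:
$$\sum_{A}c_Ax^A=0\ \text{ at every zero }x\text{ of }f_\alpha,\qquad c_A\ge0\ \text{ for }|A|>q/C,\qquad c_{\{1,\dots,q\}}\ge1.$$
They define a non-empty polyhedron, and all their entries and right sides are $0$ or $1$. A minimal non-empty face is the solution set of some of the constraints taken as equations. By Cramer's rule, it contains a rational point whose coordinates, over a common positive denominator, have numerators of absolute value at most $(2^q)!$.

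Multiplying by that denominator preserves the constraints. Replace $f_\alpha$ by the resulting function. Its support does not grow, so (a) and (b) persist, and (c) now holds. ∎

## 3. From polynomials to graphs

For a subspace $U\le\mathbb F_2^n$, let $E_U$ be the indicator function of $U^\perp$. Then $E_{\{0\}}=1$ and $E_UE_V=E_{U+V}$. The function $\delta=E_{\mathbb F_2^n}$ is the indicator of $0$.

A function $f:\mathbb F_2^n\to\{0,1\}$ with $f(0)=0$ defines a simple Cayley graph, in which $z$ and $z'$ are adjacent when $f(z+z')=1$. Its eigenvalues are
$$\hat f(\xi)=\sum_zf(z)(-1)^{\xi\cdot z}\qquad(\xi\in\mathbb F_2^n).$$
Say that such an $f$ has *type $(K,s)$* if
$$f=\delta+F-\sum_{\alpha\in I}E_{U_\alpha},\tag{5}$$
where $F$ is a non-negative combination of functions $E_U$, $I\subseteq\{1,\dots,K\}$, and $\dim U_\alpha\le s$. The subspaces $U_\alpha$ need not be distinct.

The transform $\hat E_U$ equals $|U^\perp|$ on $U$ and vanishes elsewhere. So (5) gives $\hat f(\xi)\ge1$ for every $\xi\notin\bigcup_\alpha U_\alpha$. Hence
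$$\text{a function of type }(K,s)\text{ defines a graph with }n^0+n^-\le K2^s.\tag{6}$$

The next lemma turns an integer multiple of $E_U$ into a $\{0,1\}$-valued function by adding terms of much smaller dimension.

**Lemma 7.** *Let $a,W$ be positive integers with $W\le2^a$, and let $\dim U\ge2a$. There are subspaces $U^0,\dots,U^W$ of dimension at most $\dim U-a$ with the following property. For each integer $m$ with $|m|\le W$, there is a $\{0,1\}$-valued function*
$$b_{U,m}=mE_U+\sum_{i=0}^W\varepsilon_i(m)E_{U^i},\qquad\varepsilon_i(m)\in\{0,\pm1\},$$
*and $b_{U,0}=0$.*

*Proof.* Write $U=U'\oplus U''$ with $\dim U''=2a$, and identify $U''$ with the plane $\mathbb F_{2^a}^2$. Choose distinct lines $L_1,\dots,L_W$ through its origin. Put $U^0=\{0\}$ and $U^i=U'\oplus L_i$ for $i\ge1$.

For distinct $i,j\ge1$ we have $U^i+U^j=U$. So the functions $E_{U^i}-E_U$, $i\ge1$, are indicators of pairwise disjoint sets. Take
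$$b_{U,m}=\sum_{i=1}^{|m|}(E_{U^i}-E_U)\quad(m\le0),\qquad b_{U,m}=1-b_{U,-m}\quad(m>0).\qquad∎$$

**Lemma 8.** *Let $K,C\ge2$, let $q$ be given by Proposition 3, and put $W=(2^q+1)!$. Let $a$ be a multiple of $q$ with $2^a\ge W$, and let $s\ge3a$. If there is a function of type $(K,s)$ on $\mathbb F_2^n$, then there is a function of type $(3^{q+1}WK,\ s+a/C)$ on $\mathbb F_2^{n+a}$.*

*Proof.* Let $f$ be as in (5), and let $f_1,\dots,f_K$ be as in Proposition 3. The values of the $f_\alpha$ are integers of absolute value at most $W$.

Split $w\in\mathbb F_2^a$ into $q$ blocks of length $a/q$. Let $x_i(w)=1$ if block $i$ is zero, and $x_i(w)=0$ otherwise. Then $x(w)^A=E_{V_A}(w)$ for a coordinate subspace $V_A$ of dimension $|A|a/q$. In particular $x_1(w)\cdots x_q(w)=\delta(w)$, and
$$E_U(z)\,x(w)^A=E_{U\oplus V_A}(z,w).\tag{7}$$

Let $I'=\{\alpha\in I:\dim U_\alpha\ge2a\}$, and define
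$$f'(z,w)=\delta(w)f(z)+\sum_{\alpha\in I'}b_{U_\alpha,\,f_\alpha(x(w))}(z).$$
If $w=0$, then every $f_\alpha(x(w))$ is zero, so $f'(z,0)=f(z)$. If $w\ne0$, the first term vanishes, and by (a) at most one term of the sum is non-zero. Hence $f'$ is $\{0,1\}$-valued and $f'(0,0)=0$.

Write $x=x(w)$. By (5) and Lemma 7,
$$\begin{aligned}f'(z,w)={}&\delta(z)\delta(w)+F(z)\delta(w)-\sum_{\alpha\in I\setminus I'}E_{U_\alpha}(z)\delta(w)\\&+\sum_{\alpha\in I'}E_{U_\alpha}(z)\big(f_\alpha(x)-x_1\cdots x_q\big)+\sum_{\alpha\in I'}\sum_{i=0}^WE_{U_\alpha^i}(z)\,\varepsilon_i(f_\alpha(x)).\end{aligned}$$
Expand the functions of $x$ into monomials and apply (7). In each of the three sums over $\alpha$, all coefficients are integers. We count the negative terms with multiplicity.

* In the first sum, each $\alpha$ gives one negative term, of dimension less than $3a\le s$.
* In the second sum, each $\alpha$ gives at most $W$ negative terms, of dimension at most $s+a/C$. This follows from (b) and (c).
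* In the third sum, every term has dimension at most $(s-a)+a=s$. By inclusion–exclusion, a function on $\{0,1\}^q$ with values in $\{0,\pm1\}$ has coefficients satisfying $|c_A|\le2^{|A|}$, so $\sum_A|c_A|\le3^q$. Each $\alpha$ therefore gives at most $(W+1)3^q$ negative terms.

The total number of negative terms is at most $K\big(W+(W+1)3^q\big)\le3^{q+1}WK$. ∎

### Proof of Theorem 1

**Iteration.** Fix an integer $C\ge2$, and put $K_0=C$. For $0\le j<C$, let $q_j$ be given by Proposition 3 for the pair $(K_j,C)$, and put
$$W_j=(2^{q_j}+1)!,\qquad K_{j+1}=3^{q_j+1}W_jK_j.$$
Let $a_0=K_Cq_0\cdots q_{C-1}$, and let $a$ be any positive multiple of $a_0$. Then $q_j\mid a$ and $2^a\ge K_C\ge W_j$ for all $j<C$.

On the one-point space $\mathbb F_2^0$, the zero function equals $\delta-E_{\{0\}}$, so it has type $(K_0,3a)$. Applying Lemma 8 a total of $C$ times gives a function of type $(K_C,4a)$ on $\mathbb F_2^{Ca}$. By (6), we obtain a graph $G$ with
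$$|V(G)|=2^{Ca},\qquad n^0(G)+n^-(G)\le K_C2^{4a}\le2^{5a}.\tag{8}$$
Since $C$ is arbitrary, this already shows that $P$ has no polynomial bound.

**Choice of parameters.** As $K_j\ge C$, Proposition 3 gives $K_{j+1}\le\exp\exp\exp(K_j^{O(1)})$. Hence $2^{5a_0}$ is at most a tower of twos of height $BC$, for an absolute positive integer $B$.

Given a large $k$, take $C=\lfloor(\log^*k-1)/B\rfloor$, so that $2^{5a_0}\le k$. Let $a$ be the largest multiple of $a_0$ with $2^{5a}\le k$. Then $2^{10a}>k$. The graph in (8) therefore satisfies
$$n^-(G)\le k,\qquad n^+(G)\ge k^{C/10}-k\ge k^{c\log^*k},$$
where $c=1/(20B)$ and $k$ is sufficiently large.

**Exact inertia.** Let $k\le N\le k^{c\log^*k}$. The signature $n^+-n^-$ of $G$ is at least $N-k\ge0$. By interlacing, deleting a vertex changes the signature by at most $1$ and does not increase $n^-$. So some induced subgraph has signature exactly $N-k$ and has $k'\le k$ negative eigenvalues. By the Fact, we may take it to be non-singular. Its disjoint union with $k-k'$ isolated edges has inertia $(N,0,k)$. ∎

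## 4. The upper bound

Let $\mu(G)$ be the largest number of edges in an induced matching of $G$. If $n^-(G)\le k$, then interlacing shows that $\mu(G)\le k$ and that $G$ has no clique on $k+2$ vertices. Put
$$\gamma=4\sqrt k,\qquad \ell=\big\lceil2\gamma\ln(16k(k+1))\big\rceil,\qquad \rho=\frac{4^{-\ell}}{8(k+1)}=\exp\big(-O(\sqrt k\log k)\big).$$

**Lemma 9.** *If $G$ has $n\ge1$ vertices and $n^-(G)\le k$, then $G$ has an induced subgraph $G'$ on at least $\rho n$ vertices with $\mu(G')\le\mu(G)/2$.*

*Proof.* Write the adjacency matrix as $A=A_+-A_-$, where $A_+$ and $A_-$ are its positive and negative spectral parts. Since $\operatorname{tr}A=0$ and $\operatorname{rank}A_-\le k$, the Cauchy–Schwarz inequality gives
$$\operatorname{tr}A_+=\operatorname{tr}A_-\le\sqrt{k\operatorname{tr}A^2}\le n\sqrt k.$$
Write $A_+$ and $A_-$ as the Gram matrices of vectors $(u_x)$ and $(v_x)$, respectively. By Markov's inequality, there is a set $V_0$ of $n_0\ge n/2$ vertices with $|u_x|^2+|v_x|^2\le\gamma$. For $x\in V_0$, choose a real number $\tau_x$ so that
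$$a_x=\gamma^{-1/2}(u_x,v_x,\tau_x,0),\qquad b_x=\gamma^{-1/2}(-u_x,v_x,0,\tau_x)$$
are unit vectors. Then $\langle a_x,b_y\rangle=-A_{xy}/\gamma$.

Take independent standard Gaussian vectors $g_1,\dots,g_\ell$, and let
$$S=\{x\in V_0:\langle g_i,a_x\rangle\ge0\text{ for all }i\},\qquad T=\{y\in V_0:\langle g_i,b_y\rangle\ge0\text{ for all }i\}.$$
For unit vectors $a,b$, the probability that both $\langle g_i,a\rangle\ge0$ and $\langle g_i,b\rangle\ge0$ is $\frac14+\frac1{2\pi}\arcsin\langle a,b\rangle$. So the probability that $(x,y)\in S\times T$ equals $4^{-\ell}$ if $A_{xy}=0$. It is at most $4^{-\ell}e^{-\ell/(2\gamma)}$ if $A_{xy}=1$.

By Turán's theorem, at least $n_0^2/(k+1)$ ordered pairs in $V_0^2$ have $A_{xy}=0$, counting the diagonal pairs. Writing $e(S,T)=\sum_{x\in S,\,y\in T}A_{xy}$, we get
$$\mathbb E\big[|S||T|-8k\,e(S,T)\big]\ge4^{-\ell}n_0^2\Big(\frac1{k+1}-8ke^{-\ell/(2\gamma)}\Big)\ge\frac{4^{-\ell}n_0^2}{2(k+1)}.$$
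Fix an outcome that attains this lower bound. Then $|S|,|T|\ge2\rho n$ and $e(S,T)\le|S||T|/(8k)$.

Let $S'$ be the set of vertices of $S$ with at most $|T|/(4k)$ neighbours in $T$. Then $|S'|\ge|S|/2\ge\rho n$. Choose a maximum induced matching $\mathcal M$ of $G[S']$. It has at most $2k$ vertices. Let $T'$ be the set of vertices of $T$ with no neighbour among them. Then $|T'|\ge|T|/2\ge\rho n$.

Each vertex of $\mathcal M$ is adjacent to its partner, so it does not lie in $T'$. Hence the union of $\mathcal M$ with any induced matching of $G[T']$ is an induced matching of $G$. Therefore
$$\mu(G[S'])+\mu(G[T'])\le\mu(G),$$
and one of $G[S']$ and $G[T']$ is the required subgraph. ∎

### Proof of Theorem 2

The condition $n^-\le k$ passes to induced subgraphs. Apply Lemma 9 a total of $\lfloor\log_2k\rfloor+1$ times. The resulting subgraph has $\mu<1$, so it has no edges. Its vertices form an independent set of size at least
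$$n\rho^{1+\log_2k}=n\exp\big(-O(\sqrt k\log^2k)\big).$$

To bound $P(k)$, we may assume by the Fact that $G$ is non-singular. The quadratic form of $A$ vanishes on the space of vectors supported on an independent set. That space therefore meets the span of the positive eigenvectors only in $0$. So every independent set has at most $n-n^+(G)=n^-(G)\le k$ vertices. Hence
$$n^+(G)\le n\le k\rho^{-(1+\log_2k)}=\exp\big(O(\sqrt k\log^2k)\big).\qquad∎$$

Theorems 1 and 2 show that $P(k)$ grows faster than every polynomial and more slowly than every exponential. Its true order of growth remains open.
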